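# Sliding and pinning of Frenkel–Kontorova lattices on quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a KAM theorem for Frenkel–Kontorova configurations $u:\mathbb Z^r\to\mathbb R^d$ in quasicrystal potentials. If $r>d$, then on every linearly repetitive quasicrystal, such as the Penrose tiling, the weakly coupled model has a foliation by ground states with any given Diophantine rotation matrix. If $d=1$, a foliation exists for every bounded smooth potential, with no recurrence assumption. For chains ($r=d=1$) on cut-and-project quasicrystals we prove the opposite: outside a discrete set of rotation numbers, every nonconstant potential produces static friction at arbitrarily weak coupling.

## 1. Introduction

A configuration $u:\mathbb Z^r\to\mathbb R^d$ has formal energy
$$\sum_{i\in\mathbb Z^r}\Big(\tfrac12\sum_{k=1}^r|u_{i+e_k}-u_i|^2+\lambda V(u_i)\Big).$$
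It is an *equilibrium* if $\Delta u_i=\lambda\nabla V(u_i)$ for all $i$. It is a *ground state* if no change at finitely many sites lowers the energy. A quasicrystal is modelled by a Delone set $\Lambda\subset\mathbb R^d$ and a *pattern-equivariant* potential: $V(x)$ depends only on $(\Lambda-x)\cap B_R$, for some fixed $R$.

The central question about such models, going back to Aubry, is whether the lattice slides through a continuous family of ground states or is pinned.

### Previous results

- **Strong coupling.** Treviño [T] constructed equilibria at bounded distance from a prescribed profile, for all $r,d$ and large $\lambda$. Du and Su [DS] extended this to other media.
- **Chains.** For $r=d=1$, Gambaudo, Guiraud and Petite [GGP] obtained ground states of every rotation number. Garibaldi, Petite and Thieullen [GPT] developed weak KAM theory for $r=1$. These results do not decide between sliding and pinning, which was studied numerically in [EFRJ].
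- **KAM theory.** Sliding states are known for chains in regular quasi-periodic [SL] and almost periodic [ALSWY] potentials. He and You [HY] recently treated $d=1$, $r\ge2$, for analytic quasi-periodic potentials. These theorems use Fourier series on a torus and a Diophantine condition involving the frequencies of $V$. An and Su [AS] recorded in 2026 that a KAM approach for pattern-equivariant potentials "is still unknown".

### New results

Call $V$ *linearly repetitive* if there is $\kappa$ such that, for all $R\ge1$ and $x,y\in\mathbb R^d$, some $z$ with $|z-y|\le\kappa R$ satisfies $V(z+\cdot)=V(x+\cdot)$ on $B_R$. This holds for pattern-equivariant potentials on linearly repetitive Delone sets [LP]. These include the Penrose tiling and all primitive self-similar tilings of finite local complexity [S].

Let $r>d$. A $d\times r$ matrix $A=(a_1,\dots,a_r)$ is *Diophantine* if $a_1,\dots,a_d$ generate a lattice $\Gamma$ in $\mathbb R^d$ and, for some $c>0$,
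$$\max_{k>d}\operatorname{dist}(\xi\cdot a_k,\mathbb Z)\ge c|\xi|^{-1/c}\qquad(0\ne\xi\in\Gamma^*).$$
Almost every $A$ is Diophantine. The condition does not involve $V$.

**Theorem A (sliding).** *Let $r>d$ and let $A$ be Diophantine. There is $s=s(A)$ with the following property. Suppose that $\|V\|_{C^s(\mathbb R^d)}<\infty$, and that $V$ is linearly repetitive or $d=1$. For every $\delta>0$ and all sufficiently small $|\lambda|$, there is a $C^2$ diffeomorphism $\Phi$ of $\mathbb R^d$ with $\|\nabla\Phi-I\|_{C^1}\le\delta$ such that:*

1. *$u^\theta_i=\Phi(Ai+\theta)$ is an equilibrium for every $\theta\in\mathbb R^d$.*
2. *If $V$ is linearly repetitive, then $u^\theta_i=Ai+o(|i|)$.*
3. *Each $u^\theta$ is a ground state. More precisely, for every finitely supported $w$, replacing $u_i^\theta$ by $\Phi(Ai+\theta+w_i)$ changes the energy by an amount between $(\frac12-\delta)\sum|\nabla w|^2$ and $(\frac12+\delta)\sum|\nabla w|^2$.*
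4. *If $d=1$, there is no static friction: for constant $\varphi\neq0$, the equation $\Delta u-\lambda V'(u)+\varphi=0$ has no solution with $u_i-u^0_i=o(|i|)$.*

Now let $r=d=1$, and let $J\subset(0,\infty)$ be a compact interval. Call the chain *pinned on $J$* if there are $\varepsilon,C>0$ with the following property. Whenever
$$h_{i+1}-h_i\in J,\qquad|\Delta h_i|\le\varepsilon,\qquad|\varphi_i|\le\varepsilon\qquad(i\in\mathbb Z),$$
the equation $\Delta u_i-\lambda V'(u_i)+\varphi_i=0$ has a solution with $\sup|u_i-h_i|\le C$. In particular, the chain withstands a nonzero constant force at every rotation number in $J$.

**Theorem B (pinning).** *Let $V$ be any nonconstant $C^2$ pattern-equivariant potential on a one-dimensional cut-and-project set with polytopal window, for example the Fibonacci chain. There are $\rho_0>0$ and a locally finite subset $\mathcal R$ of $(0,\infty)$ such that the chain is pinned on $J$*

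- *(a) for every $\lambda\ne0$, if $J\subset[\rho_0,\infty)$;*
- *(b) for every sufficiently small $\lambda\neq0$, if $J\cap\mathcal R=\emptyset$.*

*In both cases, for $\rho\in J$ there is no homeomorphism $\Phi(x)=x+o(|x|)$ for which all the configurations $\Phi(\rho i+\theta)$ are equilibria.*

Thus, in the same weak smooth Fibonacci potential, a typical two-dimensional lattice slides and a typical chain is pinned. Theorem B also carries Treviño's existence theorem, for slowly varying chains, from large coupling to arbitrarily small coupling.

We do not treat $r\le d$ when $d\ge2$. In Theorem A we do not claim that $\Phi-\mathrm{id}$ is bounded.

### Methods

Conjugating the Newton equation by $\nabla\Phi$ goes back to Kozlov and Moser [M]. We combine it with identities that have finite range in space, and solve the linear equation one length scale at a time. The proof of Theorem B is inspired by Kotani's determinism argument for Schrödinger operators [K]. Its last step is an aperiodic counterpart of the relation between invariant circles and depinning [QW].

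## 2. The structure of the equation

Sections 2–5 prove Theorem A. For functions on $\mathbb R^d$ put
$$\tau_kf=f(\cdot+a_k),\quad D_k=\tau_k-1,\quad\bar D_k=1-\tau_k^{-1},\quad\operatorname{div}G=\sum_k\bar D_kG_k,\quad\Delta=\operatorname{div}D.$$
The indices $k,l$ run from $1$ to $r$, and $\alpha,\beta$ from $1$ to $d$. We must solve $\Delta\Phi=\lambda\nabla V\circ\Phi$. The product rule is
$$\bar D_k(f\,\tau_kg)=(\bar D_kf)g+fD_kg.\tag{1}$$

The Diophantine condition enters only through the next lemma, a deconvolution identity of the kind studied by Berenstein and Yger.

**Lemma 1.** *There are operators $T_{k\alpha}$, given by convolution with compactly supported distributions of order at most some integer $\mu\geq1$, such that*
$$\partial_\alpha=\sum_k\bar D_kT_{k\alpha}.\tag{2}$$

*Proof.* Let $m_k(\xi)=1-e^{-2\pi i\xi\cdot a_k}$. The numbers $\xi_\alpha\overline{m_k(\xi)}/\sum_{l>d}|m_l(\xi)|^2$ grow at most polynomially on $\Gamma^*\setminus\{0\}$. So Fourier series give $\Gamma$-periodic distributions $t_k$ with
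$$\sum_{k>d}\bar D_kt_k=\sum_{v\in\Gamma}\partial_\alpha\delta_v.$$
Choose $\chi\in C_c^\infty$ whose $\Gamma$-translates sum to $1$. For $k>d$ let $T_{k\alpha}$ have kernel $\chi t_k$.

The compactly supported distribution $U=\partial_\alpha\delta_0-\sum_{k>d}\bar D_k(\chi t_k)$ has zero periodization. Writing $\tau_v$ for translation by $v$, we get the finite sum
$$U=\sum_{v\in\Gamma}(\tau_{-v}-1)(\chi\,\tau_vU).$$
Each $\tau_{-v}-1$ is a finite linear combination of translates of $\bar D_1,\dots,\bar D_d$. This defines the remaining $T_{k\alpha}$. ∎

For a smooth diffeomorphism $\Phi$, define
$$M=\nabla\Phi,\qquad F=M^T(\Delta\Phi-\lambda\nabla V\circ\Phi),\qquad B_k=M^T\tau_kM,$$
$$Y_k=(\tau_kM)^TD_k\Phi-a_k,\qquad\ell=\tfrac12\sum_k(|D_k\Phi|^2-|a_k|^2)+\lambda V\circ\Phi .$$
Write $(\operatorname{curl}Y_k)_{\alpha\beta}=\partial_\beta Y_{k\alpha}-\partial_\alpha Y_{k\beta}$. By (1), (2) and differentiation,
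$$F=\operatorname{div}Y-\nabla\ell=\operatorname{div}G^0,\qquad B_k-B_k^T=\operatorname{curl}Y_k,\tag{3}$$
where $G^0=Y-T\ell$.

Suppose that also $F=\operatorname{div}G$, with $G\in C^{\mu+1}$. Then $X=G^0-G$ satisfies $\operatorname{div}X=0$. Define $d\times d$ matrices
$$(Z_{kl})_{\alpha\beta}=T_{l\beta}X_{k\alpha}-T_{k\beta}X_{l\alpha}+T_{l\beta}T_{k\alpha}\ell,\qquad H_{kl}=Z_{kl}-Z_{kl}^T.$$
Substituting $Y=G+X+T\ell$ in (3) and using (2) gives
$$B_k-B_k^T=\operatorname{curl}G_k+\sum_l\bar D_lH_{kl},\qquad H_{kl}=-H_{lk}.\tag{4}$$
Define an operator $b$ by
$$(bw)_l=(B_l^T-I)w_l+\sum_kH_{kl}\,\tau_lw_k.\tag{5}$$

Write $f\in\mathcal D(\varepsilon)$ if, as a distribution,
$$f=\sum\partial_\alpha R_\alpha+\sum\partial_\alpha\partial_\beta R_{\alpha\beta}$$
with continuous *coefficients* $R$ bounded by $\varepsilon$. For example, $\operatorname{div}G\in\mathcal D(C\|G\|_\infty)$.

**Lemma 2.** *Assume $\|M-I\|_{C^2}\le1$ and $|\lambda|\le1$. Let $\eta:\mathbb R^d\to\mathbb R^d$ be smooth, with $\omega=\|\nabla\eta\|_{C^2}$ small. Put $\Theta=\mathrm{id}-\eta$ and $\Phi_+=\Phi\circ\Theta^{-1}$, and let $F_+$ correspond to $\Phi_+$. Then*
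$$(F_+\circ\Theta)\det\nabla\Theta-\operatorname{div}\big(G+(I+b)D\eta\big)\in\mathcal D\big(C\omega^2+C\omega\|G\|_\infty\big).$$

No bound on $\eta$ itself is required.

*Proof.* Put $\mathcal N[\eta]=(F_+\circ\Theta)\det\nabla\Theta$. We have
$$\Theta^{-1}(\Theta(y)\pm a_k)=y\pm a_k+z_k^\pm(y),\qquad z_k^\pm=\eta(y\pm a_k+z_k^\pm)-\eta(y).$$
Hence
$$\mathcal N[\eta]=\det(\nabla\Theta)(\nabla\Theta)^{-T}M^T\Big(\sum_{k,\pm}\big[\Phi(y\pm a_k+z_k^\pm)-\Phi(y)\big]-\lambda\nabla V(\Phi(y))\Big).$$
Thus $\mathcal N[0]=\operatorname{div}G$, and the part linear in $\eta$ is
$$\operatorname{div}(B^TD\eta)+\sum_k(B_k-B_k^T)D_k\eta+(\nabla\eta^T-\operatorname{tr}\nabla\eta)\operatorname{div}G.$$
Insert (4). By (1) and $\sum H_{kl}D_lD_k\eta=0$, this equals $\operatorname{div}((I+b)D\eta)$ plus
$$\sum_k(\operatorname{curl}G_k)D_k\eta+(\nabla\eta^T-\operatorname{tr}\nabla\eta)\operatorname{div}G.$$
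By (1) again, component $\alpha$ of the last expression is
$$\sum_{k,\beta}\Big[\partial_\beta(G_{k\alpha}D_k\eta_\beta)-\partial_\alpha(G_{k\beta}D_k\eta_\beta)+\bar D_k\big(G_{k\beta}\tau_k\partial_\alpha\eta_\beta-G_{k\alpha}\tau_k\partial_\beta\eta_\beta\big)\Big],$$
which lies in $\mathcal D(C\omega\|G\|_\infty)$.

For the Taylor remainder, test (3) for $\Phi_+$ against $\zeta\circ\Theta^{-1}$, where $\zeta\in C_c^\infty$. With $\psi_{k,v}(y)=y+v(a_k+z_k^+(y))$, this gives
$$\int\mathcal N[\eta]\zeta=\int\Big[(\ell_+\circ\Theta)(\nabla\Theta)^{-T}\nabla\zeta-\sum_k(Y_{+,k}\circ\Theta)\int_0^1(a_k+z_k^+)\cdot\nabla\zeta(\psi_{k,v})\,dv\Big]\det\nabla\Theta\,dy.$$
Here $\ell_+\circ\Theta$ and $Y_{+,k}\circ\Theta$ are polynomials in $V\circ\Phi$, the differences $\Phi\circ\psi_{k,1}-\Phi$, and $[M(\nabla\Theta)^{-1}]\circ\psi_{k,1}$.

Replace $\eta$ by $q\eta$, with $0\le q\le1$. Then $\partial_qz=O(\omega)$, $\partial_q^2z=O(\omega^2)$ and $\nabla z=O(\omega)$. The second $q$-derivative of the integrand therefore consists of first and second derivatives of $\zeta$, evaluated at $y$ or $\psi_{k,v}(y)$, with factors $O(\omega^2)$. Each $\psi_{k,v}$ is a diffeomorphism with Jacobian near $1$. Changing variables shows that the remainder lies in $\mathcal D(C\omega^2)$. ∎

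## 3. The linear problem

We call the case of linearly repetitive $V$ the *repetitive case*. In the other case, where $d=1$, all assertions about locality are to be omitted.

Fix $\Phi$ with $|M-I|\le\frac12$. Write $x\sim_Lz$ if $V(\Phi(x)+\cdot)=V(\Phi(z)+\cdot)$ on $B_L$. Call $f$ *$L$-local* if $x\sim_Lz$ implies $f(x)=f(z)$.

Suppose that $M$ is $L$-local, $L'\ge L$, and $x\sim_{L'+2R}z$. Then $\nabla(\Phi^{-1})$ agrees on the balls of radius $2R$ about $\Phi(x)$ and $\Phi(z)$. Integrating,
$$\Phi(x+w)-\Phi(x)=\Phi(z+w)-\Phi(z),\qquad x+w\sim_{L'}z+w\qquad(|w|\le R).\tag{6}$$
So a translation-equivariant operation of range $R$ takes $L'$-local functions to $(L'+2R)$-local functions.

The next lemma is the averaging argument of Lagarias and Pleasants [LP].

**Lemma 3.** *In the repetitive case, for each $\vartheta>0$ there are arbitrarily large integers $K_1$, independent of $L\ge1$ and $\Phi$, with the following property. Suppose that $M$ and $f$ are $L$-local, and that $|f|$ has average at most $1$ on each cube of side $L$. Then the averages of $f$ over cubes of side $K_1L$ differ by at most $\vartheta$.*

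*Proof.* We may take $f$ real. By (6) and linear repetitivity, there is an integer $\kappa'=\kappa'(\kappa,d)\geq 2$ such that the restriction of $f$ to any cube of side $R\ge L$ reappears in every cube of side $\kappa'R$.

For $R\in L\mathbb N$, let $m_+(R)$ and $m_-(R)$ be the supremum and infimum of the averages over cubes of side $R$. They lie in $[-1,1]$. Passing to a multiple of $R$ does not increase $m_+$ or decrease $m_-$.

Inside a cube of side $\kappa'jR$, take a cube of side $jR$ with nearly minimal average. Tile the rest by cubes of side $R$, up to a boundary layer. This gives
$$m_+(\kappa'jR)\le\kappa'^{-d}m_-(jR)+(1-\kappa'^{-d})m_+(R)+C/j.$$
Therefore
$$(m_+-m_-)(\kappa'jR)\le(1-\kappa'^{-d})(m_+-m_-)(R)+C/j.$$
Take $j$ large and iterate. ∎

Fix an integer $n>\mu$. For $d<p<\infty$, $t\ge1$ and $L\in\mathbb N$, set
$$\|f\|_{(L)}=\sum_{j=0}^nt^{-j}\sup_Q\Big(\frac1{|Q|}\int_Q|\nabla^jf|^p\Big)^{1/p},$$
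where $Q$ runs over all cubes of side $L$. This norm is translation invariant and does not increase when $L$ is replaced by a multiple. Sobolev's inequality on unit cubes gives
$$\|f\|_{C^j}\le C_pL^{d/p}t^{j+1}\|f\|_{(L)}\qquad(j<n).\tag{7}$$

**Lemma 4.** *There is an integer $K\ge2$, independent of $p$, and there are $\delta_p,C_p>0$, such that the following holds for all $t,L,\Phi$. Let $b$ be an operator of the form (5), with arbitrary smooth coefficients in place of $B_l^T-I$ and $H_{kl}$, bounded in $C^j$ by $\delta_pt^j$ for $j\le n$. Let $G$ be smooth with $\|G\|_{(L)}<\infty$. Assume that $M$, $G$ and these coefficients are $L$-local. Then there are smooth $KL$-local functions $\eta,G',h$ with*
$$\operatorname{div}\big(G+(I+b)D\eta\big)=\operatorname{div}(G'+h),$$
$$\|D\eta\|_{(KL)}\le C_p\|G\|_{(L)},\qquad\|G'\|_{(KL)}\le\tfrac12\|G\|_{(L)},\qquad\|h\|_\infty\le CL^{-1}\|G\|_{C^\mu}.$$
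*In the repetitive case $\eta$ is bounded.*

*Proof.* Constants without a subscript are independent of $p$.

*A truncated Green function.* Let $g$ be the standard fundamental solution of $-\Delta$ on $\mathbb Z^r$, and recall that $r\geq 2$. Up to an additive constant and an error $O(|i|^{-r})$, it is a multiple of $|i|^{2-r}$, or of $\log|i|$ if $r=2$ [LL, §§4.3–4.4]. Take $\chi\in C_c^\infty(\mathbb R^r)$ equal to $1$ on $B_1$ and supported in $B_2$. For large $N$ put
$$q_N=\chi(\cdot/N)\,(g-g(Ne_1)),\qquad P_N=\delta_0+\Delta q_N.$$
The asymptotics and the product rule give $|P_N|\le CN^{-r}$ and $|DP_N|\le CN^{-r-1}$. Hence $\|P_N\|_{\ell^1}\le C$ and $\|DP_N\|_{\ell^1}\le C/N$.

Let lattice kernels act on functions on $\mathbb R^d$ by $(q*f)(x)=\sum_iq(i)f(x-Ai)$. By (2), in either $\|\cdot\|_\infty$ or $\|\cdot\|_{(L)}$,
$$\|\nabla(P_N*f)\|\le CN^{-1}\|Tf\|.\tag{8}$$

The operators $D_k\bar D_l\Delta^{-1}$ are bounded on $\ell^p(\mathbb Z^r)$, by the Marcinkiewicz multiplier theorem. So convolution with $D_k\bar D_lq_N$ is bounded on $\ell^p$, uniformly in $N$. The same bound holds on $L^p(\mathbb R^d)$ by Calderón's transference principle.

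Take $N=K_1^2L$, with $K_1$ chosen below, and let $K$ be a sufficiently large multiple of $K_1^2$. Then $\eta_1=q_N*\operatorname{div}G$ is bounded. As the kernel has range less than $KL$,
$$\|D\eta_1\|_{(KL)}\le C_p\|G\|_{(L)},\qquad\operatorname{div}(G+D\eta_1)=\operatorname{div}(P_N*G).$$

Fix $\phi\in C_c^\infty(\mathbb R^d)$ of integral $1$. Put $\tilde G=P_N*\phi*G$ and $h=P_N*G-\tilde G$. Since $\|h\|_\infty\le C\|\nabla(P_N*G)\|_\infty$, (8) gives the bound on $h$. Letting $T$ fall on $\phi$ in (8), we also get
$$\|\tilde G\|_{(L)}+N\|\nabla\tilde G\|_{(L)}+N\|T\nabla\tilde G\|_{(L)}\le C\|G\|_{(L)}.\tag{9}$$

*The repetitive case.* By (9), averaging $\tilde G$ over cubes of side $K_1L$ changes it by at most $CK_1^{-1}\|G\|_{(L)}$ in $\|\cdot\|_{(L)}$. By Lemma 3 applied to $G$, the result is within $C\vartheta\|G\|_{(L)}$ of a constant in the same norm, since derivatives can be put on $\phi$. Choose $\vartheta$ small and $K_1$ large. Then $\hat G=\tilde G-\text{const}$ satisfies
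$$\|\hat G\|_{(L)}\le\tfrac14\|G\|_{(L)}.\tag{10}$$
Put $\eta=\eta_1$.

*The case $d=1$.* Choose $\eta_2$ with $\partial\eta_2=-\sum a_k\tilde G_k/\sum a_k^2$. Then $\|D\eta_2\|_{(L)}\le C\|G\|_{(L)}$. We have $\bar D_kf=\partial(I_k*f)$, where $I_k$ is the signed indicator of the interval from $0$ to $a_k$. Therefore
$$\operatorname{div}(\tilde G+D\eta_2)=\partial\sum_k\Big(I_k-a_k\frac{\sum_lI_l*\tau_lI_l}{\sum_la_l^2}\Big)*\tilde G_k.$$
Each kernel in parentheses has integral zero, so it equals $\partial\psi_k$ with $\psi_k\in C_c$. By (2), the right side is $\operatorname{div}\hat G$ with $\hat G=T\sum_k\psi_k*\partial\tilde G_k$. For large $K_1$, (9) gives (10). Put $\eta=\eta_1+\eta_2$.

In both cases set $G'=\hat G+bD\eta$. Leibniz's rule gives $\|bD\eta\|_{(KL)}\le C\delta_p\|D\eta\|_{(KL)}$, which is at most $\frac14\|G\|_{(L)}$ if $\delta_p$ is small. Locality follows from (6). ∎

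## 4. The iteration

Fix, in this order,
$$\nu=(d+1)\mu+3,\quad\sigma=12\nu+2,\quad m=4\sigma,\quad s=m+2\mu,\quad n=s+\mu+1.$$
Take $K$ from Lemma 4, and set
$$\gamma=2\sigma\log_2K+2,\qquad p=2\gamma d.$$
This is legitimate because $K$ does not depend on $p$. Next take $\delta$ small compared with $\delta_p$, then $t_0$ large, and finally $|\lambda|\le\delta$ small. Constants $C$ below are independent of $\delta$ and $t$.

Say that a smooth $\Phi$ satisfies $(\mathrm H_t)$ if:

1. $\|M-I\|_{C^\nu}\le\delta-1/t$;
2. $\|\nabla^jM\|_\infty\le t^j$ for $1\le j\le s$;
3. $F\in\mathcal D(t^{-\sigma})$;
4. in the repetitive case, $M$ and the coefficients in item 3 are $t^\gamma$-local, and $\Phi-\mathrm{id}$ is bounded.

For small $\lambda$ the identity satisfies $(\mathrm H_{t_0})$, since its residual is $F=-\lambda\nabla V$. We show that for $t\ge t_0$ one can pass from $(\mathrm H_t)$ to $(\mathrm H_{t_+})$, where $t_+=t^{3/2}$. Put $\varepsilon=t^{-\sigma}$.

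**Smoothing.** Fix a kernel in $C_c^\infty$ with integral $1$ and vanishing moments of orders $1,\dots,m-1$. Let $S$ be convolution with this kernel rescaled to length $1/t_+$. Then $\|f-Sf\|_\infty\le Ct_+^{-m}\|f\|_{C^m}$.

By item 3 and (2), $SF=\operatorname{div}G^1$ with
$$\|G^1\|_{C^j}\le C_j\,\varepsilon\,t_+^{j+\mu+1}\qquad(j\ge0).$$
By item 2, the functions $Y,\ell,B_k$ have $C^j$ norm at most $Ct^j$ for $j\le s$. Hence
$$\|(1-S)G^0\|_{C^\mu}\le Ct_+^{-m}t^{m+2\mu}=C\varepsilon^2t^{2\mu}.$$
Put $G=G^1+(1-S)G^0$. Then $F=\operatorname{div}G$ and $\|G\|_{C^\mu}\le C\varepsilon t^{3\nu}$.

Define $b$ by (5) using this $G$. Each coefficient is a sum of two parts. The part built from $B,Y,\ell$ has supremum at most $C\delta$ and $C^m$ norm at most $Ct^{m+2\mu}$. The part built from $G$ has supremum at most $C\varepsilon t^{3\nu}$.

Let $\tilde b$ be obtained by applying $S$ to the coefficients. The coefficients of $b-\tilde b$ are $O(\varepsilon t^{3\nu})$. Those of $\tilde b$ have $C^j$ norm at most $C\delta t_+^j\le\delta_pt_+^j$ for $j\le n$.

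**The correction.** Apply Lemma 4 repeatedly, with $\tilde b$ and $t_+$ in place of $b$ and $t$. Start from $G^1$ and an integer $L=t^\gamma+O(1)$ for which the data are local. Feed each output $G'$ into the next step, and stop after $\lceil\sigma\log_2t\rceil$ steps.

All the ranges $L'$ that occur satisfy
$$\varepsilon^{-1}\le L'\le Ct^{\gamma+\sigma\log_2K}=Ct_+^\gamma/t.\tag{11}$$
In particular $(L')^{d/p}\le t$. Let $\eta$ be the sum of the corrections. Summing the geometric bounds of Lemma 4, and using (7) and (2), gives
$$\|\nabla\eta\|_{C^j}\le C\varepsilon\,t_+^{j+2\mu+3}\quad(j\le s),\qquad\text{so}\quad\|\nabla\eta\|_{C^\nu}\le C\varepsilon t^{3\nu}.\tag{12}$$
Moreover,
$$\operatorname{div}\big(G^1+(I+\tilde b)D\eta\big)=\operatorname{div}G^*,\qquad\|G^*\|_\infty\le C\varepsilon^2t^{3\nu}.$$
Here $G^*$ is the last $G'$ plus the sum of the functions $h$. The former gains a factor $\varepsilon$ from repeated halving, and the latter gain it from $1/L'$.

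**The new error.** Set $\Theta=\mathrm{id}-\eta$ and $\Phi_+=\Phi\circ\Theta^{-1}$. Lemma 2 and these estimates give
$$(F_+\circ\Theta)\det\nabla\Theta\in\mathcal D(C\varepsilon^2t^{6\nu}).$$
Testing against $\zeta\circ\Theta$ and using the chain rule gives the same conclusion for $F_+$. Since $\varepsilon^2t^{6\nu}=t_+^{-\sigma}/t$, item 3 follows for large $t_0$.

Next, $M_+=[M(I-\nabla\eta)^{-1}]\circ\Theta^{-1}$. By (12),
$$\|M_+-I\|_{C^\nu}\le\|M-I\|_{C^\nu}+C\varepsilon t^{3\nu},$$
which gives item 1. For $1\le j\le s$, the chain rule and (12) give
$$t_+^{-j}\|\nabla^jM_+\|_\infty\le C(t/t_++\varepsilon t^{3\nu})\le1,$$
which is item 2.

Since $\Phi_+\circ\Theta=\Phi$, a function $f$ is local for $\Phi$ exactly when $f\circ\Theta^{-1}$ is local for $\Phi_+$, with the same range. Outside Lemma 4, all our operations on $M,V\circ\Phi,\nabla\eta$ and the error terms are translation-equivariant and have bounded range. This includes the explicit formulas in the proof of Lemma 2. So (11) and the boundedness of $\eta$ give item 4.

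**The limit.** We obtain a sequence $\Phi_j$. By (12) and $\Phi_+^{-1}=\Theta\circ\Phi^{-1}$, the gradients $\nabla(\Phi_j^{-1})$ converge uniformly. Translate the arguments so that $\Phi_j(0)=0$. Then $\Phi_j$ converges locally in $C^2$ to a diffeomorphism $\Phi$ with $\|M-I\|_{C^{\nu-1}}\le\delta$ and $F=0$. This proves A(1).

In the repetitive case each $\Phi_j^{-1}-\mathrm{id}$ is bounded. Uniform convergence of the gradients then gives $\Phi^{-1}(y)=y+o(|y|)$, which proves A(2).

## 5. Minimality and absence of friction

**Proof of A(3).** Translating $\Phi$, assume $\theta=0$. For $z=(z_1,\dots,z_r)\in(\mathbb R^d)^r$ put
$$e(x,z)=\tfrac12\sum_k\big(|\Phi(x+a_k+z_k)-\Phi(x)|^2-|a_k+z_k|^2\big)+\lambda V(\Phi(x)).$$
Write $\nabla w_i=(w_{i+e_k}-w_i)_k$. The energy change is $\frac12\|\nabla w\|_2^2+\mathcal E(w)$, where
$$\mathcal E(w)=\sum_i\big[e(Ai+w_i,\nabla w_i)-e(Ai,0)\big].$$
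Since $\delta$ is arbitrary, it suffices to prove
$$|\mathcal E(w)|\le C\delta\|\nabla w\|_2^2.\tag{13}$$
We have $|e(x,z)|\le C\delta(1+|z|^2)$ for all $z$. For bounded $z$,
$$e(x,z)=\ell(x)+\sum_kY_k(x)\cdot z_k+O(\delta|z|^2).\tag{14}$$
We complete the first two terms to a null Lagrangian.

Work in the exterior algebra generated by $e_1,\dots,e_r,dx^1,\dots,dx^d$. Let $\iota_l$ be the contraction removing $e_l$, and set
$$\mathbf b=\sum\bar D_l\iota_l,\qquad\mathbf d=\sum dx^\alpha\partial_\alpha,\qquad\mathbf T=\sum e_l\,dx^\alpha\,T_{l\alpha}.$$
By (2), $[\mathbf b,\mathbf T]=\mathbf d$. Also $\mathbf T$ is nilpotent and commutes with $\mathbf d$. Hence $(\mathbf b-\mathbf d)\exp\mathbf T=(\exp\mathbf T)\,\mathbf b$.

Identify $Y$ with $\sum e_k\,dx^\alpha\,Y_{k\alpha}$. The equation $F=0$ says that $\mathbf b(Y-\mathbf T\ell)=0$. So
$$\omega=(\exp\mathbf T)(\ell+Y-\mathbf T\ell)$$
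satisfies $\mathbf b\omega=\mathbf d\omega$.

Take the coefficients of $\omega$ in the $e_k$, adjusting signs according to degree. For each $q$-tuple $\mathbf k$ of indices this gives a $q$-form $\omega^{\mathbf k}$ on $\mathbb R^d$, antisymmetric in $\mathbf k$ and zero for $q>d$, with
$$\omega^\emptyset=\ell,\qquad\omega^k=Y_k\cdot dx,\qquad\mathbf d\omega^{\mathbf k}=\sum_l\bar D_l\,\omega^{l\mathbf k},\qquad\|\omega^{\mathbf k}\|_{C^1}\le C\delta.\tag{15}$$
The bound holds because at most $d$ factors of $T$ occur.

Extend $w$ multilinearly on the unit cubes of $\mathbb R^r$. For increasing $\mathbf k$, let $(i,\mathbf k)$ be the oriented cube based at $i$ with directions $\mathbf k$. Consider
$$\mathcal L(w)=\sum_{(i,\mathbf k)}\int_{(i,\mathbf k)}w^*\big[\omega^{\mathbf k}(Ai+\cdot)\big],$$
with the value at $w=0$ subtracted from each term.

By Cartan's formula, the variation of each term is the integral of $w^*\iota_{\dot w}\mathbf d\omega^{\mathbf k}$ over the cube, plus that of $w^*\iota_{\dot w}\omega^{\mathbf k}$ over its boundary. The cube $(i,\mathbf k)$ occurs with sign $-$ in the boundary of $(i,l\mathbf k)$, and with sign $+$ in that of $(i-e_l,l\mathbf k)$. By (15), all contributions cancel. Thus $\mathcal L(w)=0$.

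Suppose $|\nabla w|\le C$. Cubes of dimension at least two contribute $O(\delta\|\nabla w\|_2^2)$ to $\mathcal L(w)$. By (14), vertices and edges contribute $\mathcal E(w)+O(\delta\|\nabla w\|_2^2)$. This proves (13) for such $w$.

For general $w$ we use Lipschitz truncation, as in [AF]. Let $\mathcal M$ be the discrete Hardy–Littlewood maximal function of $|\nabla w|$. The set $Z=\{\mathcal M>1\}$ has at most $C\|\nabla w\|_2^2$ points. The standard inequality
$$|w_i-w_j|\le C|i-j|(\mathcal M_i+\mathcal M_j)$$
shows that $w|_{Z^c}$ has a $C$-Lipschitz extension $\tilde w$. This extension is finitely supported, and $\|\nabla\tilde w\|_2\le C\|\nabla w\|_2$. Only sites in or adjacent to $Z$ contribute to $\mathcal E(w)-\mathcal E(\tilde w)$, so
$$|\mathcal E(w)-\mathcal E(\tilde w)|\le C\delta(\#Z+\|\nabla w\|_2^2).$$
This proves (13). ∎

**Proof of A(4).** Suppose $u$ is such a solution with $\varphi>0$; the other sign is symmetric. Then $w_i=\Phi^{-1}(u_i)-Ai=o(|i|)$. So for each $\varepsilon>0$, the function $w_i+\varepsilon|i|$ has a minimum, say at $j$.

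Put $\theta=w_j$. Then $u_j=u_j^\theta$, and $u_i\ge u_i^\theta-2\varepsilon$ at the neighbours of $j$. Subtracting the two equations at $j$ gives $\varphi\le4r\varepsilon$, which is false for small $\varepsilon$. ∎

## 6. Proof of Theorem B

Now $r=d=1$. The auxiliary notation of Sections 2–5 is no longer in force.

### 6.1 Flips

Let $\mathcal L\subset\mathbb R\times\mathbb R^m$ be a lattice that projects injectively to $\mathbb R$ and densely to $\mathbb R^m$. Let $\Omega\subset\mathbb R^m$ be a convex polytope with nonempty interior. The cut-and-project sets in Theorem B are
$$\Lambda_y=\{x:(x,x^*)\in\mathcal L,\ x^*+y\in\Omega\},$$
where $y$ is such that no $x^*+y$ lies on $\partial\Omega$. They are repetitive, have finite local complexity, and all have the same patches [BG, Ch. 7].

So the *hull* $X$ of $V$, the closure of its translates in $C^2_{\rm loc}$, is compact and minimal. The local rule defining $V$ defines a potential $V_y\in X$ on each $\Lambda_y$.

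**Lemma 5.** *There are distinct $W_0,W_1\in X$ that agree outside a compact set.*

*Proof.* Call the translates by the $-x^*$ of the facet hyperplanes of $\Omega$ *walls*. There are countably many. Any two points off the walls can be joined by a polygonal path that meets walls transversally and one at a time.

We claim that the one-sided limits of $\Lambda_y$ at a crossing differ in finitely many points. Let $H$ be the linear hyperplane parallel to the wall. The points concerned have $x^*$ in a bounded set, and lie in finitely many cosets of $\mathcal L_H=\{(x,x^*)\in\mathcal L:x^*\in H\}$.

Let $E\subset H$ be the span of the projection of $\mathcal L_H$. The image of $\mathcal L$ in $\mathbb R^m/E$ is dense, so it has rank at least $m-\dim E+1$. Thus $\operatorname{rank}\mathcal L_H\le\dim E$. So $\mathcal L_H$ projects injectively onto a lattice in $E$, and the claim follows.

If the lemma fails, the one-sided limits of $V_y$ agree at each crossing. On a given compact subset of $\mathbb R$, only finitely many crossings affect $V_y$. So $V_y$ is the same for all $y$ off the walls. As $V_{y+x^*}=V_y(\cdot+x)$, it has a dense group of periods and is constant. By minimality $V$ is constant, a contradiction. ∎

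From now on we use only that $X$ is compact, minimal, and contains such a pair. Translate so that $U=W_1-W_0$ is supported in $[0,L]$, and define
$$\mathcal R=\Big\{\rho>0:\sum_{j\in\mathbb Z}U'(\cdot+j\rho)\equiv0\Big\}.$$
If $\rho\in\mathcal R$, then $1/\rho$ is a zero of the nonzero entire function $\hat U$. Hence $\mathcal R$ is locally finite in $(0,\infty)$.

### 6.2 There are no sliding states

A *sliding map* for $W\in X$ is an increasing homeomorphism $f$ of an open interval onto itself such that
$$f(x)+f^{-1}(x)-2x=\lambda W'(x).\tag{16}$$
Its *spacings* are the numbers $q_f(x)=f(x)-x$.

By (16) and monotonicity, $f$ and $f^{-1}$ are Lipschitz. The larger of their Lipschitz constants satisfies $\kappa+\kappa^{-1}\le2+|\lambda|\|V''\|_\infty$, which is Herman's estimate. Let $\kappa\ge1$ now denote the number giving equality. Then $\kappa=1+O(\sqrt{|\lambda|})$ as $\lambda\to0$.

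Differentiation shows that the *energy*
$$E=\int_{f^{-1}(x)}^x(f(y)-x)\,dy-\lambda W(x)$$
is constant. The integral equals $\int_x^{f(x)}(x-f^{-1}(z))\,dz$. Therefore
$$\frac{q_f^2}{2\kappa}\le E+\lambda W\le\frac{\kappa q_f^2}2.\tag{17}$$

If one spacing exceeds $2\sqrt{\kappa|\lambda|\|V\|_\infty}$, then $E>|\lambda|\|V\|_\infty$. All spacings then lie between two positive constants, and the domain of $f$ is $\mathbb R$.

Fix $\lambda$ and such an $E$. Let $\mathcal G(W)$ be the set of sliding maps for $W$ with energy $E$ and positive spacings. By Arzelà–Ascoli, the set of pairs $(W,f)$ with $f\in\mathcal G(W)$ is compact under local uniform convergence.

**Lemma 6.** *Suppose $W,\tilde W\in X$ agree on a closed half-line $H$. Then each $f\in\mathcal G(W)$ agrees on $H$ with some $g\in\mathcal G(\tilde W)$.*

*Proof.* Let $S_f$ be a primitive of $f$, and $S_f^*$ its Legendre transform. The definition of $E$ reads
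$$S_f(x)+S_f^*(x)=x^2+\lambda W(x)+E.$$
For any $g\in\mathcal G(\tilde W)$, put $D=S_f-S_g$. On $H$ we have $D=S_g^*-S_f^*$. Evaluating each Legendre supremum at the maximizer of the other gives
$$D(f^{-1}(x))\le D(x)\le D(g^{-1}(x))\qquad(x\in H).$$

Let $Q$ bound all spacings at energy $E$, and let $I\subset H$ be a closed interval of length $Q$. From any point of $H$ we can reach $I$ without decreasing $D$, moving right by $f$ or left by $g^{-1}$. We can also reach it without increasing $D$, using $g$ or $f^{-1}$. Hence
$$d_H(f,g):=\operatorname{osc}_HD=\operatorname{osc}_ID.$$
The same argument with $H=\mathbb R$ defines a metric on each $\mathcal G(W)$, which can be computed on any interval of length $Q$.

Let $n_\varepsilon(W)<\infty$ be the largest number of elements of $\mathcal G(W)$ with mutual distances at least $\varepsilon$. It is translation invariant and, by compactness, upper semicontinuous. By minimality it is constant on $X$. In particular, $\mathcal G(\tilde W)$ is nonempty.

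If the lemma fails, compactness gives $\varepsilon>0$ with $d_H(f,g)\ge\varepsilon$ for all $g\in\mathcal G(\tilde W)$. Take $n_\varepsilon$ elements of $\mathcal G(\tilde W)$ with mutual distances at least $\varepsilon$, and adjoin $f$. Translate so that $H$ exhausts $\mathbb R$, and pass to a limit. The translates of $W$ and $\tilde W$ have the same limit. That limit has $n_\varepsilon+1$ sliding maps with mutual distances at least $\varepsilon$, a contradiction. ∎

**Proposition 7.**

- *(a) For each $\lambda_1$ there is $\rho_1>0$ such that, for $0<|\lambda|\le\lambda_1$, no sliding map for any $W\in X$ has a spacing $\ge\rho_1$.*
- *(b) If $J\subset(0,\infty)\setminus\mathcal R$ is compact and $\lambda\ne0$ is small enough, no sliding map for any $W\in X$ has a spacing in $J$.*

*Proof.* Suppose such a map exists, and let $E$ be its energy. In both cases (17) gives $E>|\lambda|\|V\|_\infty$. By minimality and compactness, $\mathcal G(W_0)\neq\emptyset$.

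For each $f\in\mathcal G(W_0)$, two applications of Lemma 6 give $g\in\mathcal G(W_1)$ and $\tilde f\in\mathcal G(W_0)$ with
$$g=f\text{ on }(-\infty,0],\qquad\tilde f=g\text{ on }[L,\infty).$$
We will find a point $x$ at which $\tilde f(x)-f(x)$ is nonzero, with a sign independent of $f$. This is impossible, because $f(x)$ attains its maximum and minimum over the compact set $\mathcal G(W_0)$.

(a) If $\rho_1$ is large, (17) shows that all spacings at energy $E$ exceed $L$. Then $f^{-1}=g^{-1}$ on $[0,L]$, so $g-f=\lambda U'$ there by (16).

By (16) also $\tilde f^{-1}=g^{-1}$ on $[L,\infty)$, so $\tilde f=g$ on $[0,L]$. Thus $\tilde f-f=\lambda U'$ on $[0,L]$. Choose $x$ with $U'(x)\ne0$.

(b) Argue along a sequence $\lambda\to0$ for which the given spacings tend to some $\rho\in J$. By (17), all spacings at energy $E$ tend to $\rho$ uniformly. Fix $x\ge L$ with $c=\sum_jU'(x-j\rho)\ne0$, and fix $n$ with $x-n\rho<0$. Put
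$$x_j=f^{-j}(x),\qquad y_j=g^{-j}(x),\qquad\xi=g(x)-f(x)=\tilde f(x)-f(x).$$
By (16), $q_f(x_j)-q_f(x_{j+1})=\lambda W_0'(x_j)$, and similarly for $g$. Hence $x_n-y_n=O(|\xi|+|\lambda|)$. For small $\lambda$ we have $y_n<0$, so $q_g(y_n)=q_f(y_n)$. Therefore
$$\xi=q_f(y_n)-q_f(x_n)+\lambda\sum_{j=0}^{n-1}\big(W_1'(y_j)-W_0'(x_j)\big).$$
The Lipschitz constant of $q_f$ is $O(\sqrt{|\lambda|})$, and $x_j,y_j\to x-j\rho$. It follows that $\xi=\lambda(c+o(1))$, uniformly in $f$. ∎

### 6.3 Absence of sliding implies pinning

Fix $\lambda\neq 0$. Put $P(u)_i=\Delta u_i-\lambda W'(u_i)$ and $\sigma=2\sqrt{|\lambda|\operatorname{osc}V}$. Note that $P(u)_i$ is increasing in $u_{i\pm1}$.

A *barrier* for $(W,\rho)$ is a finitely supported sequence $z\le0$, with $z_0<0$, such that $u_i=\rho i+z_i$ satisfies $P(u)_i<0$ wherever $z_i<0$.

**Lemma 8.** *If $\rho>\sigma$ and $(W,\rho)$ has no barrier, then some element of $X$ has a sliding map with a spacing in $[\rho-\sigma,\rho+\sigma]$.*

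*Proof.* Let $N\to\infty$ and $\varepsilon=N^{-2}$. Constants are independent of $N$. In Steps 1–3, a supersolution satisfies $P\le-\varepsilon$ at interior sites, and a solution satisfies $P=-\varepsilon$. The corresponding energy is
$$\mathcal E(u)=\mathsf D(u)+\sum(\lambda W(u_i)-\varepsilon u_i),\qquad\mathsf D(u)=\tfrac12\sum(u_{i+1}-u_i)^2.$$

*Step 1: the lowest solution.* Let $b$ be the infimum of the supersolutions on $[-N,N]$ with end values $\pm\rho N$. Comparison with parabolas shows that $b$ is well defined and $|b|\le CN^2$. It is a supersolution that cannot be lowered, hence a solution. In particular $|\Delta b|\le C$. It has three further properties.

- On any subinterval, $b$ lies below every supersolution whose end values are at least those of $b$. Otherwise their minimum would lower $b$.
- It minimizes $\mathcal E$ among sequences $u\le b$ with the same end values, because a constrained minimizer is a supersolution.
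- We have $b_0\ge0$. Otherwise $\min(b_i-\rho i,0)$, extended by zero, would be a barrier.

*Step 2: many spacings are near $\rho$.* Put $w_i=b_i-\rho i$ and $v_i=-\sqrt N(1-|i|/N)$. Let $I$ be the maximal interval containing $0$ on which $w>v$, and put $z=(w-v)1_I$. Since $z_0\ge\sqrt N$ and $|\Delta(w-v)|\le C$, we have $|I|\to\infty$.

As $w\le v$ at the two sites adjacent to $I$, comparing $b$ with $b-z$ gives
$$\mathsf D(z)-\frac{2z_0}{\sqrt N}=\mathsf D(v+z)-\mathsf D(v)\le\mathsf D(w)-\mathsf D(w-z)\le\frac{\sigma^2}4|I|+\varepsilon\sum z_i.$$
Also $\max z\le2\sqrt{N\mathsf D(z)}$. Hence $2\mathsf D(z)\le(\sigma^2/2+o(1))|I|$.

Call $i$ *good* if $|b_i-b_{i-1}-\rho|\le\sigma$. The increments of $v$ tend to zero, so for large $N$ at least $|I|/3$ indices are good.

*Step 3: a motion with bounded dissipation.* Let $i_1,i_2$ be the first and last good indices. On $[i_1-1,i_2-1]$, the solution $(b_{i+1})$ has larger end values than $b$. So $b_{i-1}\le b_i$ for $i_1\le i\le i_2$.

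Run the flow $\dot u_i=P(u)_i+\varepsilon$ for $i_1<i<i_2$. Hold the ends at $b_{i_1},b_{i_2}$, and start from $u_i(0)=b_{i-1}$. The initial velocities are nonnegative. By the comparison principle, $u(t)$ increases to a solution below $b$. By Step 1, this solution is $b$.

The difference of the initial and final energies telescopes:
$$\int_0^\infty\sum_i\dot u_i^2\,dt=(b_{i_2}-b_{i_2-1})(b_{i_2-1}-b_{i_2-2})+\lambda\big(W(b_{i_1})-W(b_{i_2-1})\big)+\varepsilon(b_{i_2-1}-b_{i_1}).$$
This is at most $C$. The number of good indices tends to infinity. So we can choose good indices $j=j(N)$, with distance from $i_1$ and $i_2$ tending to infinity, such that $\int\dot u_{j+i}^2\,dt\to0$ for each fixed $i$.

Differentiating the flow gives $\ddot u_i\ge-C\dot u_i$. Hence $\sup_t\dot u_i(t)^2\le C\int\dot u_i^2\,dt$, and so $\sup_t\dot u_{j+i}\to0$.

*Step 4: the limit.* Move the index $j$ to $0$ and the position $b_{j-1}$ to $0$. Take limits along a free ultrafilter. The potentials converge to some $\tilde W\in X$. The sequences $b$ converge to an equilibrium $c$ for $\tilde W$ with $c_0-c_{-1}\in[\rho-\sigma,\rho+\sigma]$.

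For $x\in(c_{-1},c_0)$, choose times at which the central particle is at $x$. The limits are equilibria $u^x$ with $u_0^x=x$. At the endpoints put $u_i^{c_{-1}}=c_{i-1}$ and $u_i^{c_0}=c_i$. This family is nondecreasing in $x$. Subtracting the equations gives, for $x<y$,
$$0\le u^y_{i\pm1}-u^x_{i\pm1}\le C(u_i^y-u_i^x).$$
So each map $x\mapsto u_i^x$ is an increasing homeomorphism onto $[c_{i-1},c_i]$. The formula $f(u_i^x)=u_{i+1}^x$ defines the required sliding map on $\bigcup_i[c_{i-1},c_i]$. ∎

### 6.4 Conclusion

We construct ordered sub- and supersolutions of the forced equation.

*Large coupling.* By minimality, for some $c>0$ the sets $\{V'\ge c\}$ and $\{V'\le-c\}$ are relatively dense. Given $h$ with $|\Delta h|\le1$, choose $u_i$ at bounded distance from $h_i$ in one of these sets. For $|\lambda|\ge\lambda_1$ large, one choice gives $P(u)\le-1$ and the other gives $P(u)\ge1$.

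Increasing $\lambda_1$, there is also no sliding map on $\mathbb R$ for $|\lambda|\ge\lambda_1$. Indeed (16) requires $2+\lambda V''\ge0$, whereas $V''$ takes both signs.

*The remaining couplings.* In case (a), take $\rho_0>\rho_1+2\sqrt{\lambda_1\operatorname{osc}V}$, with $\rho_1$ from Proposition 7(a). In case (b), apply Proposition 7(b) to a compact neighbourhood of $J$. By Lemma 8, every $(W,\rho)\in X\times J$ has a barrier.

Being a barrier is an open condition on $(W,\rho)$. By compactness, finitely many barriers suffice, with a uniform margin in the strict inequalities.

Let $h$ have increments in $J$ and satisfy $|\Delta h|\le\varepsilon$. For each $j$, choose from this finite list a barrier $z^j$ for $(V(h_j+\cdot),\,h_{j+1}-h_j)$. Take $W=V$ in $P$. If $\varepsilon$ is small, independently of $h$ and $j$, the sequence $h_i+z^j_{i-j}$ satisfies $P\le-\varepsilon$ wherever $z^j_{i-j}<0$. Put
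$$u_i=h_i+\min_jz^j_{i-j}.$$
The minimum is negative at every site. So $P(u)\le-\varepsilon$ everywhere, and $|u-h|\le C$.

The reflection $u_i\mapsto-u_{-i}$, $V(x)\mapsto V(-x)$ preserves the hypotheses and the spacings of sliding maps. It yields in the same way a sequence within $C$ of $h$ with $P\ge\varepsilon$.

*Solutions.* In either range of couplings, apply the two constructions to $h+C$ and $h-C$. This gives $u^-\le u^+$, both within $2C$ of $h$, with
$$P(u^-)+\varphi\ge0\ge P(u^+)+\varphi\qquad\text{whenever }|\varphi_i|\le\varepsilon.$$
The supremum of the subsolutions lying between $u^-$ and $u^+$ solves $P(u)+\varphi=0$. So the chain is pinned on $J$.

Finally, a homeomorphism $\Phi$ as in the last assertion of Theorem B would give a sliding map $f=\Phi(\Phi^{-1}(\cdot)+\rho)$ on $\mathbb R$. Its spacings average to $\rho$ along orbits, so by continuity they come arbitrarily close to $\rho$. This has been excluded. ∎
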